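\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{statement}[theorem]{Statement}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\N}{{\bf N}}
\newcommand{\Om}{\Omega}
\newcommand{\LM}{L^m_p}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bx}{\hspace{8mm}$\Box$\medskip}
\newcommand{\sub}[1]{\medskip\par{\bf #1}}

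\title{Planar Sobolev $L^m_p$-extension domains:\\ all exponents and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all finitely connected Sobolev $\LM$-extension domains in $\R^2$, bounded or not, for every $m\ge2$ and every $1\le p\le\infty$. They are the uniform domains if $p\le2$, and the subhyperbolic domains if $p>2$. For simply connected domains and $2<p<\infty$ we find the optimal upper and lower power bounds for the extension constant in terms of the subhyperbolic constant. We also show that, once infinite connectivity is allowed, the class of $\LM$-extension domains increases strictly with $m$ for every $2<p<\infty$.

The main tools are a holomorphic test function and a packing inequality for chains of Whitney cubes.
\end{abstract}

\tableofcontents

\section{Introduction}

\sub{1.1. Main definitions and main results.}
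By a domain we mean a connected open set $\Om\subsetneq\R^n$, $n\ge2$. For $m\in\N$ and $p\in[1,\infty]$, the space $\LM(\Om)$ consists of the locally integrable functions on $\Om$ with finite seminorm
$$\|f\|_{\LM(\Om)}:=\|\nabla^mf\|_{L_p(\Om)}.$$

\begin{definition}{\em
Let $e(\LM(\Om))\in[1,\infty]$ be the infimum of those $\theta$ for which every $f\in\LM(\Om)$ has an extension $F\in\LM(\R^n)$ with $\|F\|_{\LM(\R^n)}\le\theta\|f\|_{\LM(\Om)}$. If this number is finite, $\Om$ is an {\it $\LM$-extension domain}, and we write $\Om\in\Ec^m_p(\R^n)$.}
\end{definition}

Shvartsman and Zobin \cite{SZ} posed the following problem, and solved it for bounded simply connected planar domains when $2<p<\infty$.

\begin{problem}\label{PROB}{\em Describe the class $\Ec^m_p(\R^n)$ in geometric terms.}
\end{problem}

Put $\delta_\Om(z):=\dist(z,\partial\Om)$. For $0<\alpha\le1$ let
$$\len_{\alpha,\Om}(\gamma):=\int_\gamma\delta_\Om^{\alpha-1}\,ds,\qquad
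d_{\alpha,\Om}(x,y):=\inf_\gamma\len_{\alpha,\Om}(\gamma),$$
where $\gamma$ runs over the rectifiable curves joining $x$ to $y$ in $\Om$.

\begin{definition}{\em
A domain $\Om$ is {\it $\alpha$-subhyperbolic} if
$$s_\alpha(\Om):=\sup_{x\ne y}\frac{d_{\alpha,\Om}(x,y)}{|x-y|^\alpha}<\infty .$$
It is {\it uniform} if, for some $C$, any $x,y\in\Om$ can be joined by a curve $\gamma\subset\Om$ of length at most $C|x-y|$ such that each $z\in\gamma$ cuts off from $\gamma$ an arc of length at most $C\delta_\Om(z)$.}
\end{definition}

For $p>n$ we always put $\alpha:=\frac{p-n}{p-1}$, with $\alpha:=1$ if $p=\infty$. A planar domain is {\it finitely connected} if its complement in the Riemann sphere has finitely many components. Our main result covers all pairs $(m,p)$ except those with $m=1$, $p<2$.

\begin{theorem}\label{MAIN}
Let $m\in\N$, $1\le p\le\infty$ and $mp\ge2$. Let $\Om\subset\R^2$ be a finitely connected domain, bounded or unbounded.

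(i) If $p\le2$, then $\Om$ is an $\LM$-extension domain if and only if it is uniform.

(ii) If $p>2$, then $\Om$ is an $\LM$-extension domain if and only if it is $\alpha$-subhyperbolic.
\end{theorem}

The excluded pairs were treated for bounded simply connected domains by Koskela, Rajala and Zhang \cite{KRZ,KRZ1}. Thus for such domains Problem \ref{PROB} is now solved for all $m$ and $p$. In particular, for $m\ge2$ and $p\le2$ the answer is the class of quasidisks.

Our second theorem is the optimal quantitative form of part (ii).

\begin{theorem}\label{SHARP}
Let $m\in\N$ and $2<p\le\infty$. For every simply connected domain $\Om\subset\R^2$,
\begin{equation}\label{TWO}
C^{-1}\,s_\alpha(\Om)^{1-\frac1p}\le e(\LM(\Om))\le C\,s_\alpha(\Om)^{\frac m\alpha},
\end{equation}
where $C=C(m,p)$. If $p<\infty$, neither exponent can be improved, even for bounded domains.
\end{theorem}

The lower bound in \cite[Theorem 1.5]{SZ} has one third of our exponent. The upper bound stated there, $e(\LM(\Om))\le Cs_\alpha(\Om)$, is not correct: it fails for a square with a thin slit (Subsection 5.2). This does not affect the qualitative results of \cite{SZ}.

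The criteria of Theorem \ref{MAIN} do not involve $m$. It is natural to ask whether the extension property is independent of $m$ for all domains when $p>n$. One implication is always true, and the other is false.

\begin{theorem}\label{HIER}
(i) If $n<p<\infty$, then $\Ec^k_p(\R^n)\subset\Ec^{k+1}_p(\R^n)$ for every $k\in\N$.

(ii) If $2<p<\infty$ and $m\ge2$, there is a bounded planar domain which belongs to $\Ec^m_p(\R^2)$ but not to $\Ec^{m-1}_p(\R^2)$. Thus
$$\Ec^1_p(\R^2)\subsetneq\Ec^2_p(\R^2)\subsetneq\Ec^3_p(\R^2)\subsetneq\cdots .$$
\end{theorem}

\sub{1.2. Historical remarks.}
Uniform domains have the extension property for all $m$ and $p$; see Jones \cite{J} and Chua \cite{Chua}. The converse for simply and finitely connected planar domains is due to Gol'dshtein, Latfullin and Vodop'yanov \cite{GLV} and Jones \cite{J} when $(m,p)=(1,2)$, and to Christ \cite{Chr} when $(m,p)=(2,1)$. These are the two cases with $mp=2$. We have not found the remaining cases of Theorem \ref{MAIN}(i) in the literature. For $m=1$ and $p<2$ the converse is false, by an example of Maz'ya \cite{M}.

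For $p>n$, Shvartsman \cite{S10} proved that subhyperbolic domains are extension domains for all $m$; the case $p=\infty$ goes back to Whitney \cite{W}. For bounded planar domains, necessity was proved in three situations:
\begin{itemize}
\item $m=1$, finitely connected domains (Buckley and Koskela \cite{BK});
\item $p=\infty$, finitely connected domains (Zobin \cite{Z2});
\item all $m$ and $2<p<\infty$, simply connected domains \cite{SZ}.
\end{itemize}

The analogue of Theorem \ref{HIER}(ii) for $p=\infty$ is due to Zobin \cite{Z1}. The case $k=1$ of Theorem \ref{HIER}(i) is close to results of Koskela \cite{K} and of Garc\'{\i}a-Bravo, Ikonen and Zhu \cite{GIZ}. Our proof adapts Koskela's truncation idea to higher orders.

\sub{1.3. Our approach: holomorphic test functions and chains of cubes.}
For $p\le2$ we use the classical method of integration over circles, applied twice: to the extension itself and to one of its derivatives of order $m-1$. This short argument is in Section 2.

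For $p>2$ one needs a function in $\LM(\Om)$ whose derivatives of order $m-1$ grow as fast as $d_{\alpha,\Om}$ permits. The difficulty is that these derivatives must be compatible with one another; in \cite{SZ} it is overcome by an elaborate system of separating squares. We take the test function to be {\it holomorphic}. In a simply connected domain it can then be integrated any number of times, and the difficulty disappears. For $p=\infty$ this is related to a theorem of Smith, Stolyarov and Volberg \cite{SSV}: integration is bounded on $H^\infty(\Om)$ exactly when $\Om$ has finite inner diameter. The construction is in Section 3.

In Section 4 we prove the upper bound in \eqref{TWO}, in every dimension. The proof in \cite{S10} passes to a smaller exponent by a reverse H\"older inequality, which does not give the sharp constant. We stay at the exponent $p$ and use a weight that records how often a Whitney cube is used. Section 5 shows that \eqref{TWO} is sharp, and Section 6 proves Theorem \ref{HIER}.

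\section{Linear local connectivity and the case $p\le2$}

\sub{2.1. Notation and auxiliary statements.}
Unless we say otherwise, $C$ and $c$ are positive constants depending only on $m,n,p$ and an auxiliary exponent $q$. We write $B(x,r)$ for the open Euclidean ball, and identify $\R^2$ with $\C$. Let $M$ be the Hardy--Littlewood maximal operator. The operator $M_qg:=(M|g|^q)^{1/q}$ is bounded on $L_p$ for $q<p$. For $f\in\LM(\Om)$, we extend $\nabla^mf$ by zero outside $\Om$.

By $T_yf$ we denote the Taylor polynomial of $f$ at $y$ of degree $m-1$. For a polynomial $P$ of degree less than $m$ and a ball $B$, put $\|P\|_B:=\sup_B|P|$. Then $\|P\|_{B(y,r)}$ is comparable to $\sum_\beta r^{|\beta|}|D^\beta P(y)|$. If $B\subset B'$ are balls of radii $r$ and $r'$, then
\begin{equation}\label{POL}
\|P\|_{B'}\le C(r'/r)^{m-1}\|P\|_B .
\end{equation}

\begin{statement}[Morrey's inequality; see \cite{M}]\label{MOR}
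Let $n<q\le\infty$, and let $G$ be $\R^n$, a ball, a cube or a simple planar polygon. Every $f\in L^m_q(G)$ belongs to $C^{m-1}(\overline G)$, and for $y,z\in\overline G$ and $r\ge|y-z|$,
\begin{equation}\label{MOR1}
\|T_yf-T_zf\|_{B(y,r)}\le Cr^{m-1}|y-z|^{1-\frac nq}\,\|\nabla^mf\|_{L_q(G\cap B(y,C|y-z|))}.
\end{equation}
In particular,
\begin{equation}\label{MOR2}
|f(y)|\le C|y-z|^{m-\frac nq}\|\nabla^mf\|_{L_q(G)}\quad\text{if $f=0$ near $z$.}
\end{equation}
For polygons, $C$ also depends on the Lipschitz character of $G$, and is invariant under similarities.
\end{statement}

A domain $\Om$ is {\it linearly locally connected} if there is $b\ge1$ such that for all $a\in\R^n$ and $r>0$:

(L1) any two points of $\Om\cap\overline B(a,r)$ can be joined in $\Om\cap\overline B(a,br)$;

(L2) any two points of $\Om\sm B(a,r)$ can be joined in $\Om\sm B(a,r/b)$.

\begin{statement}\label{UNI}
(a) A uniform domain is an $\LM$-extension domain for all $m\in\N$ and $1\le p<\infty$.

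(b) A finitely connected planar domain is uniform if and only if it is linearly locally connected.

(c) Quasiconformal homeomorphisms of the plane map uniform domains to uniform domains, with control of the constants.
\end{statement}

For bounded domains, (a) follows from \cite{J} and the Poincar\'e inequality; for unbounded domains it is proved in \cite{Chua}. For (b) see \cite{GM}, and for (c) see \cite{MS}.

Integration along the curves in the definition shows that a uniform domain is $\alpha$-subhyperbolic, with $s_\alpha$ bounded in terms of $\alpha$ and the uniformity constant.

Finally, let $\gamma\subset\Om$ be a curve of length $l$ starting at $x$. Since $\delta_\Om$ is $1$-Lipschitz, $\len_{\alpha,\Om}(\gamma)\ge\int_0^l(\delta_\Om(x)+t)^{\alpha-1}dt$. Hence
\begin{equation}\label{LEN}
l^\alpha\le\delta_\Om(x)^\alpha+\alpha\len_{\alpha,\Om}(\gamma).
\end{equation}
Letting $x$ approach $\partial\Om$, we see that $s_\alpha(\Om)\ge1$.

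\sub{2.2. Two connectivity lemmas.}
Here $\Om\subset\R^2$ is an arbitrary $\LM$-extension domain, $\theta:=2e(\LM(\Om))$, and $\Gamma_t:=\partial B(a,t)$. The first lemma is the arc diameter condition of Gol'dshtein and Vodop'yanov \cite{GV}. We include its proof.

\begin{lemma}\label{L1}
If $mp\ge2$, then (L1) holds with $b=b(m,p,\theta)$.
\end{lemma}

{\it Proof.} Suppose that two points of $\Om\cap\overline B(a,r)$ lie in different components $U,V$ of $\Om\cap B(a,R)$, where $R>2r$. As $\Om$ is connected, both $U$ and $V$ meet $\Gamma_t$ for all $r<t<R$.

Take $\eta\in C_0^\infty(B(a,R))$ with $\eta=1$ on $B(a,R/2)$ and $|\nabla^m\eta|\le CR^{-m}$. The function $\eta\chi_U$ is smooth in $\Om$, and has an extension $F$ with $\|F\|_{\LM(\R^2)}\le C\theta R^{2/p-m}$.

For almost every $t\in(r,R/2)$, the derivatives of $F$ of order less than $m$ are absolutely continuous on $\Gamma_t$. They all vanish on $\Gamma_t\cap V$, while $F=1$ on $\Gamma_t\cap U$. Integrating $m$ times along $\Gamma_t$, we get
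$$1\le Ct^{m-1}\int_{\Gamma_t}|\nabla^mF|\,ds .$$
If $p=\infty$, this gives $1\le C\theta(r/R)^m$. If $p<\infty$, it gives $\int_{\Gamma_t}|\nabla^mF|^pds\ge ct^{1-mp}$, and therefore
$$\int_{r/R}^{1/2}t^{1-mp}\,dt\le C\theta^p .$$
Since $mp\ge2$, in both cases $R/r$ is bounded.\bx

\begin{lemma}\label{L2}
If $p\le2$, then (L2) holds with $b=b(m,p,\theta)$.
\end{lemma}

{\it Proof.} Suppose that two points of $\Om\sm B(a,r)$ lie in different components $U,V$ of $\Om\sm\overline B(a,\ve)$, where $2\ve<r$. Again both components meet $\Gamma_t$ for $\ve<t<r$.

Take $\eta\in C_0^\infty(B(a,2\ve))$ with $\eta=1$ on $B(a,3\ve/2)$ and $|\nabla^j\eta|\le C\ve^{-j}$ for $j\le m$. Put
$$f(z):=(1-\eta(z))\,\chi_U(z)\,(z_1-a_1)^{m-1}.$$
Then $f$ is smooth in $\Om$, $|\nabla^mf|\le C/\ve$, and $\nabla^mf=0$ outside $B(a,2\ve)$. So $f$ has an extension $F$ with $\|F\|_{\LM(\R^2)}\le C\theta\ve^{2/p-1}$.

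For $2\ve<t<r$, the function $\partial_1^{m-1}F$ equals $(m-1)!$ on $\Gamma_t\cap U$ and $0$ on $\Gamma_t\cap V$. Hence $\int_{\Gamma_t}|\nabla^mF|^pds\ge ct^{1-p}$ for almost every such $t$, and
$$\int_2^{r/\ve}t^{1-p}\,dt\le C\theta^p .$$
Since $p\le2$, the ratio $r/\ve$ is bounded.\bx

{\it Proof of Theorem \ref{MAIN}(i).} Sufficiency is Statement \ref{UNI}(a). Necessity follows from the two lemmas and Statement \ref{UNI}(b).\bx

\section{The holomorphic test function}

In this section $2<p\le\infty$ and $p':=p/(p-1)$, so that $\alpha=(1-\frac2p)p'$.

\sub{3.1. Simply connected domains.}

\begin{theorem}\label{TEST}
Let $D\subsetneq\C$ be a simply connected domain and let $x,y\in D$. Then either $d_{\alpha,D}(x,y)\le C|x-y|^\alpha$, or there is a holomorphic function $h$ on $D$ such that
$$\|h'\|_{L_p(D)}\le1\qquad\text{and}\qquad d_{\alpha,D}(x,y)^{1-\frac1p}\le C|h(x)-h(y)|.$$
The constant $C$ is absolute.
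\end{theorem}

{\it Proof.} Let $x\ne y$ and $S:=\{w:|\im w|<1\}$. Choose a conformal map $\psi$ of $S$ onto $D$ with $\psi(0)=x$ and $\psi(T)=y$ for some $T>0$. For real $t$ the map $\psi$ is univalent in $B(t,1)$, so the theorems of Koebe and Bieberbach give
\begin{equation}\label{KOEBE}
\delta_D(\psi(t))\ge\tfrac14|\psi'(t)|,\qquad|\psi''(t)/\psi'(t)|\le4 .
\end{equation}
Using the curve $\psi([0,T])$, we obtain
$$d_{\alpha,D}(x,y)\le4I,\qquad\text{where}\quad I:=\int_0^T|\psi'(t)|^\alpha\,dt .$$

If $T<1$, then $I\le CT|\psi'(0)|^\alpha$ by \eqref{KOEBE}, and $|x-y|\ge T|\psi'(0)|/4$ by the growth theorem. Hence $I\le C|x-y|^\alpha$.

Now let $T\ge1$. Let $\phi$ be a holomorphic branch of $(\psi')^{1-2/p}$ in $S$. Then $|\phi|^{p'}=|\psi'|^\alpha$ and, by \eqref{KOEBE},
\begin{equation}\label{SLOW}
|\phi(u)/\phi(t)-1|\le\exp(4|u-t|)-1,\qquad u,t\in\R .
\end{equation}
Let $\Gc(w):=(\sigma\sqrt\pi)^{-1}\exp(-w^2/\sigma^2)$, where the absolute constant $\sigma>0$ is so small that
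\begin{equation}\label{GAUSS}
\int_0^{1/2}\Gc(v)\,dv\ge\tfrac25,\qquad\int_\R(\exp(4|v|)-1)\,\Gc(v)\,dv\le\tfrac1{10}.
\end{equation}
Define an entire function $H$, and then a holomorphic function $h$ on $D$, by
$$H(w):=\int_0^T\frac{|\phi(t)|^{p'}}{\phi(t)}\,\Gc(w-t)\,dt,\qquad(h\circ\psi)':=\phi H .$$

We have $|h'\circ\psi|=|H|\,|\psi'|^{-2/p}$, so $\|h'\|_{L_p(D)}=\|H\|_{L_p(S)}$. Also $|\Gc(w)|\le\exp(\sigma^{-2})\,\Gc(\re w)$ in $S$. Young's inequality on each horizontal line gives
$$\|h'\|_{L_p(D)}\le C\,\big\||\phi|^{p'-1}\big\|_{L_p(0,T)}=CI^{1/p}.$$

On the other hand,
$$h(y)-h(x)=\int_0^T|\phi(t)|^{p'}\left(\int_0^T\frac{\phi(u)}{\phi(t)}\,\Gc(u-t)\,du\right)dt .$$
For each $t\in[0,T]$, the interval $[0,T]$ contains $[t,t+\frac12]$ or $[t-\frac12,t]$. By \eqref{SLOW} and \eqref{GAUSS}, the real part of the inner integral is at least $\frac3{10}$. So $|h(y)-h(x)|\ge\frac3{10}I$. It remains to divide $h$ by $CI^{1/p}$.\bx

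\begin{lemma}\label{HOL}
Let $\Om\in\Ec^m_p(\R^2)$, and let $h=f^{(m-1)}$ with $f$ holomorphic in $\Om$. Then
$$|h(x)-h(y)|\le C\,e(\LM(\Om))\,\|h'\|_{L_p(\Om)}|x-y|^{1-\frac2p},\qquad x,y\in\Om .$$
\end{lemma}

{\it Proof.} Every partial derivative of $f$ of order $m$ has modulus $|h'|$, and $h=\partial_1^{m-1}f$. Extend $\re f$ and $\im f$ to the plane and apply \eqref{MOR1}.\bx

{\it Proof of the first inequality in \eqref{TWO}.} We may assume that $e(\LM(\Om))<\infty$. Since $\Om$ is simply connected, Lemma \ref{HOL} applies to every holomorphic $h$. Together with Theorem \ref{TEST} it yields
$$d_{\alpha,\Om}(x,y)\le C\,e(\LM(\Om))^{p'}|x-y|^\alpha .$$
This is the required inequality.\bx

\sub{3.2. Finitely connected domains.}
We prove necessity in Theorem \ref{MAIN}(ii). In this subsection the constants may depend on $\Om$.

Let $K_0,\dots,K_N$ be the components of the complement of $\Om$ in the sphere $\widehat\C$, with $\infty\in K_0$. Put $\Om_j:=\C\sm K_j$. Recall that each $\widehat\C\sm K_j$ is a simply connected domain.

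\smallskip
{\it Step 1. Each $\Om_j\ne\C$ is an $\LM$-extension domain.}

Let $f\in\LM(\Om_j)$, and let $F$ be an extension of $f|_\Om$. The open sets $\Om_j$ and $\C\sm\bigcup_{i\ne j}K_i$ cover $\C$, and their intersection is $\Om$. The function equal to $f$ on the first set and to $F$ on the second extends $f$, with seminorm at most $\|f\|_{\LM(\Om_j)}+\|F\|_{\LM(\R^2)}$.

In particular, $\Om_0$ is $\alpha$-subhyperbolic by Subsection 3.1, unless $K_0=\{\infty\}$.

\smallskip
{\it Step 2. If $j\ge1$ and $K_j$ is not a point, then $K_j$ has an interior point.}

Otherwise $\Om_j$ is dense. Take distinct $a,a'\in K_j$, and let $\Gamma:=\partial B(a,|a-a'|/2)$. Choose a cyclic sequence of points of $\Om_j$ that follows $\Gamma$ within distance $\ve$, with steps at most $\ve$. By Lemma \ref{L1}, consecutive points can be joined in $\Om_j$ by paths of diameter at most $C\ve$. For small $\ve$ the resulting loop has winding number $1$ about $a$ and $0$ about $a'$. This is impossible, since the loop misses the connected set $K_j$.

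\smallskip
Say that $\Om$ is {\it subhyperbolic near $a$} if $d_{\alpha,\Om}(x,y)\le C|x-y|^\alpha$ for all $x,y\in\Om$ in some neighborhood of $a$. If $a\in\partial\Om$, then by \eqref{LEN} the curves realizing such an estimate stay close to $a$. Hence this property depends only on the part of $\Om$ near $a$, and it is preserved by maps that are bi-Lipschitz near $a$.

\smallskip
{\it Step 3. The domain $\Om$ is subhyperbolic near every $a\in\overline\Om$.}

This is clear if $a\in\Om$. Let $a\in K_j\cap\partial\Om$. Near $a$ the domain $\Om$ coincides with $\Om_j$. The case $j=0$ is covered by Step 1. If $K_j$ is a point, then $\Om_j$ is uniform.

In the remaining case we may assume, by Step 2, that $0$ is an interior point of $K_j$. Then $D:=\{1/z:z\in\widehat\C\sm K_j\}$ is a bounded simply connected domain containing $0$. It suffices to show that $D$ is subhyperbolic near $1/a$.

Let $h$ be holomorphic in $D$ with $\|h'\|_{L_p(D)}\le1$, and let $P$ be its Taylor polynomial at $0$ of degree $m-1$. By the Cauchy estimates, $|P'|\le C$ on a disk containing $D$. The function $\tilde h(z):=(h-P)(1/z)$ satisfies
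$$\|\tilde h'\|_{L_p(\Om_j)}=\big\||w|^{2-\frac4p}(h-P)'\big\|_{L_p(D)}\le C .$$

A function holomorphic in $\widehat\C\sm K_j$ which is $O(z^{-k})$ at infinity, $k\ge2$, has a single-valued primitive which is $O(z^{1-k})$. Since $\tilde h=O(z^{-m})$, it has a single-valued primitive of order $m-1$. So Lemma \ref{HOL} applies to $\tilde h$ in $\Om_j$, and gives
$$|h(w)-h(w')|\le C|w-w'|^{1-\frac2p}$$
for $w,w'\in D$ in a fixed neighborhood of $1/a$. The constant does not depend on $h$. By Theorem \ref{TEST}, $D$ is subhyperbolic near $1/a$.

\smallskip
{\it Step 4. The global estimate.}

Let $E\subset\Om$ be bounded. Cover $\overline E$ by finitely many of the neighborhoods from Step 3. Then $E$ has finite $d_{\alpha,\Om}$-diameter, and any two sufficiently close points of $E$ lie in one neighborhood. Hence
\begin{equation}\label{BDD}
d_{\alpha,\Om}(x,y)\le C_E|x-y|^\alpha,\qquad x,y\in E .
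\end{equation}
This completes the proof if $\Om$ is bounded.

If $\Om$ is unbounded, put $G:=\Om_0$ when $K_0\ne\{\infty\}$. Otherwise let $G$ be the plane punctured at a point outside $\Om$. Then $G\supset\Om$ is $\alpha$-subhyperbolic. Choose $R$ so that $B(0,R/2)$ contains $G\sm\Om$ and meets $\partial G$. Every $z\in G$ with $|z|\ge R$ lies in $\Om$ and satisfies $\delta_\Om(z)\ge\delta_G(z)/3$.

Join $x,y\in\Om$ by a curve $\gamma\subset G$ with $\len_{\alpha,G}(\gamma)\le C|x-y|^\alpha$. If $\gamma$ misses $\overline B(0,R)$, we are done. Suppose that it meets this disk.

If $|x-y|\le1$, then by \eqref{LEN} the points $x,y$ lie in a fixed bounded set, and \eqref{BDD} applies. If $|x-y|>1$, consider the first and last points of $\gamma$ in $\overline B(0,R)$. Both lie in $\Om$. By \eqref{BDD}, we can replace the arc between them by a curve in $\Om$ with $\len_{\alpha,\Om}\le C\le C|x-y|^\alpha$. Thus $s_\alpha(\Om)<\infty$.\bx

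\section{Sobolev extension properties of subhyperbolic domains}

The following theorem gives sufficiency in Theorem \ref{MAIN}(ii) and the second inequality in \eqref{TWO}.

\begin{theorem}\label{UP}
Let $n<p\le\infty$ and $m\in\N$. For every $\alpha$-subhyperbolic domain $\Om\subset\R^n$,
$$e(\LM(\Om))\le C(m,n,p)\,s_\alpha(\Om)^{m/\alpha}.$$
\end{theorem}

\sub{4.1. A sharp maximal function.}
For $f\in C^{m-1}(\Om)$, $x\in\R^n$ and $r>0$ put
$$\omega(x,r):=\sup_{y,z\in\Om\cap B(x,r)}\|T_yf-T_zf\|_{B(x,r)},\qquad
f^\sharp(x):=\sup_{r>0}r^{-m}\omega(x,r),$$
with $\sup\emptyset=0$. The next lemma is a version of a criterion of Shvartsman \cite{S17}.

\begin{lemma}\label{CRIT}
If $n<p\le\infty$ and $f^\sharp\in L_p(\R^n)$, then $f$ has an extension $F$ with $\|F\|_{\LM(\R^n)}\le C\|f^\sharp\|_{L_p(\R^n)}$.
\end{lemma}

{\it Proof.} Let $E\subset\Om$ be finite. Take a Whitney decomposition of $\R^n\sm E$, with its partition of unity $\{\varphi_Q\}$; see \cite[Ch.~VI]{St}. Let $a_Q$ be a point of $E$ nearest to $Q$, and put $F_E:=\sum_Q\varphi_QT_{a_Q}f$. Near each $a\in E$ we have $F_E=T_af$, so $F_E$ is smooth on $\R^n$.

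If $x\in Q$, then near $x$
$$F_E-T_{a_Q}f=\sum_{Q'}\varphi_{Q'}(T_{a_{Q'}}f-T_{a_Q}f).$$
The sum has boundedly many nonzero terms, and all the points involved lie in $B(x,C\diam Q)$. Hence $|\nabla^mF_E(x)|\le Cf^\sharp(x)$.

Now let $E$ run through an increasing sequence of finite sets whose union is dense in $\Om$. By \eqref{MOR1} and the Arzel\`a--Ascoli theorem, a subsequence of the $F_E$ converges locally uniformly. The limit equals $f$ on $\Om$ and has the required bound.\bx

Put $\lambda:=s_\alpha(\Om)^{1/\alpha}\ge1$, so that $d_{\alpha,\Om}(y,z)\le(\lambda|y-z|)^\alpha$. Fix $f\in\LM(\Om)$ and let $g:=|\nabla^mf|$. It suffices to prove that
\begin{equation}\label{GOAL}
\|f^\sharp\|_{L_p(\R^n)}\le C\lambda^m\|g\|_{L_p(\Om)}.
\end{equation}

If $p=\infty$, any $y,z\in\Om\cap B(x,r)$ are joined in $\Om$ by a curve of length at most $3\lambda r$. Repeated integration along it gives $\omega(x,r)\le C(\lambda r)^m\|g\|_{L_\infty}$, as in \cite{W}. From now on $p<\infty$, so $\alpha<1$.

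\sub{4.2. A packing inequality for chains of cubes.}
Below $Q,Q',Q_i,R$ are closed Whitney cubes of $\Om$, and $\ell(Q)$ is the side length of $Q$. A {\it chain} is a sequence $Q_1,\dots,Q_J$ in which consecutive cubes touch. Its {\it weight} is $\sum\ell(Q_i)^\alpha$. Since $\alpha<1$, a chain of weight $W$ has $\sum\ell(Q_i)\le W^{1/\alpha}$.

Let $\rho(Q,Q')$ be the infimum of the weights of chains from $Q$ to $Q'$. It is symmetric and satisfies the triangle inequality. Moreover,
\begin{equation}\label{RHO}
\rho(Q,Q')\le C\big((\lambda|y-z|)^\alpha+\ell(Q)^\alpha\big),\qquad y\in Q,\ z\in Q'.
\end{equation}
To see this, let $\gamma$ join $y$ to $z$. The cubes $R$ that meet $\gamma$ contain a chain from $Q$ to $Q'$, and their dilations $R^*:=\frac{11}{10}R$ have bounded overlap. If $\gamma$ leaves $R^*$, then its part in $R^*$ contributes at least $c\,\ell(R)^\alpha$ to $\len_{\alpha,\Om}(\gamma)$. Otherwise $y\in R^*$. There are boundedly many such $R$, and each has $\ell(R)\le C\ell(Q)$.

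For an integer $k$ put $r_k:=2^k$ and $L_k:=\lambda r_k$. By \eqref{RHO}, there is $A=A(n,p)$ such that
\begin{equation}\label{ADEF}
\rho(Q,Q')\le(A-1)L_k^\alpha\quad\text{if $Q,Q'$ meet a ball $B(x,r_k)\not\subset\Om$.}
\end{equation}
Define
$$U_k(Q):=\{x\in\R^n:\ \dist(x,Q')\le r_k\text{ for some $Q'$ with }\rho(Q,Q')\le AL_k^\alpha\}.$$
This set lies within distance $CL_k$ of $Q$, and it is empty if $\ell(Q)^\alpha>AL_k^\alpha$. Fix an integer $k_0$, and for $k\ge k_0$ put
$$V_k(Q):=L_k^{-n}|U_k(Q)|,\qquad N_k(Q):=1+\sum_{j=k_0}^kV_j(Q).$$

\begin{lemma}\label{PACK}
Let $k\ge k_0$. Let $Q_1,\dots,Q_J$ be a chain whose weight is at most $AL_k^\alpha$ and at most $\rho(Q_1,Q_J)+L_{k_0}^\alpha$. Then
$$\sum_i\ell(Q_i)^\alpha N_k(Q_i)\le CL_k^\alpha ,$$
with $C$ independent of $\lambda$ and $k_0$.
\end{lemma}

{\it Proof.} Write $\ell_i:=\ell(Q_i)$, and fix $j\in[k_0,k]$. We claim that
\begin{equation}\label{OVER}
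\sum_i\ell_i^\alpha\,\chi_{U_j(Q_i)}(x)\le CL_j^\alpha,\qquad x\in\R^n .
\end{equation}
Let $i_1$ and $i_2$ be the first and last indices with $x\in U_j(Q_i)$. Let $Q'$ and $Q''$ be corresponding cubes from the definition of $U_j$. Both are within distance $r_j$ of $x$, and $\ell(Q')^\alpha\le AL_j^\alpha$. By \eqref{RHO}, $\rho(Q',Q'')\le CL_j^\alpha$, and so $\rho(Q_{i_1},Q_{i_2})\le CL_j^\alpha$.

The weight of our chain is minimal up to $L_{k_0}^\alpha$. The same is then true of its part from $Q_{i_1}$ to $Q_{i_2}$, since that part could be replaced. This proves \eqref{OVER}.

Let $I_j:=\{i:\ell_i^\alpha\le AL_j^\alpha\}$, and let $n_j$ be the number of indices outside $I_j$. The left side of \eqref{OVER} vanishes outside the $CL_j$-neighborhood of $\bigcup_{i\in I_j}Q_i$. The set $I_j$ splits into at most $1+n_j$ runs of consecutive indices. The cubes of a run form a connected set. If their side lengths add up to $l$, its $CL_j$-neighborhood has measure at most $CL_j^n(1+l/L_j)$. Integrating \eqref{OVER}, we obtain
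$$\sum_i\ell_i^\alpha V_j(Q_i)\le C\Big(L_j^\alpha+\sum_{i\notin I_j}L_j^\alpha+\sum_{i\in I_j}L_j^{\alpha-1}\ell_i\Big).$$

Now sum over $j$. Since $0<\alpha<1$, summation of geometric series gives
$$\sum_{j\le k}L_j^\alpha\le CL_k^\alpha,\qquad
\sum_{j:\,i\notin I_j}L_j^\alpha\le C\ell_i^\alpha,\qquad
\sum_{j:\,i\in I_j}L_j^{\alpha-1}\ell_i\le C\ell_i^\alpha .$$
As $\sum\ell_i^\alpha\le AL_k^\alpha$, the lemma follows.\bx

\sub{4.3. The final step of the proof of Theorem \ref{UP}.}
The function $\omega(x,r)$ increases with $r$, so in \eqref{GOAL} we need only consider the radii $r_k$. Fix $q\in(n,p)$. If $B(x,r_k)\subset\Om$, then $r_k^{-m}\omega(x,r_k)\le CM_qg(x)$ by \eqref{MOR1}. These balls therefore contribute at most $C\|g\|_{L_p}$.

Suppose that $B(x,r_k)\not\subset\Om$ and $k\ge k_0$. Let $y,z\in\Om\cap B(x,r_k)$. By \eqref{ADEF}, there is a chain of distinct cubes as in Lemma \ref{PACK} with $y\in Q_1$ and $z\in Q_J$. Since $\rho(Q_i,Q_1)\le AL_k^\alpha$, we have $x\in U_k(Q_i)$ for all $i$.

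Put $y_0:=y$ and $y_J:=z$, and pick $y_i\in Q_i\cap Q_{i+1}$ for $0<i<J$. Then $B(x,r_k)\subset B(y_i,CL_k)$. Apply \eqref{MOR1} to $y_{i-1},y_i$ in $Q_i$ and add the results:
$$\|T_yf-T_zf\|_{B(x,r_k)}\le CL_k^{m-1}\sum_i\ell(Q_i)^{1-\frac np}\|g\|_{L_p(Q_i)}.$$
Note that $1-\frac np=\alpha(1-\frac1p)$. By H\"older's inequality, the $p$-th power of the last sum is at most
$$\Big(\sum_i\ell(Q_i)^\alpha N_k(Q_i)\Big)^{p-1}\sum_iN_k(Q_i)^{1-p}\|g\|^p_{L_p(Q_i)} .$$
By Lemma \ref{PACK}, the first factor is at most $CL_k^{p-n}$. Thus
$$\big(r_k^{-m}\omega(x,r_k)\big)^p\le C\lambda^{mp}\sum_QL_k^{-n}\chi_{U_k(Q)}(x)\,N_k(Q)^{1-p}\|g\|_{L_p(Q)}^p .$$

Sum the right side over $k\ge k_0$ and integrate over $x\in\R^n$. Since $V_k=N_k-N_{k-1}$, where $N_{k_0-1}:=1$, and since $p>2$,
$$\sum_{k\ge k_0}V_k(Q)N_k(Q)^{1-p}\le\int_1^\infty t^{1-p}\,dt=\frac1{p-2}.$$
So the result is at most $C\lambda^{mp}\|g\|^p_{L_p(\Om)}$, uniformly in $k_0$. Letting $k_0\to-\infty$ proves \eqref{GOAL}.

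This completes the proofs of Theorem \ref{UP}, Theorem \ref{MAIN} and inequalities \eqref{TWO}.\bx

\section{Sharpness of the exponents}

Let $2<p<\infty$. The two families below complete the proof of Theorem \ref{SHARP}.

\sub{5.1. Thin rectangles.}
Let $\Om:=(0,1)\times(0,\ve)$, where $1/\ve$ is an integer. Clearly
$$s_\alpha(\Om)\ge c\,\ve^{\alpha-1}=c\,\ve^{-1/(p-1)}.$$
We show that $e(\LM(\Om))\le C\ve^{-1/p}$. Hence the exponent $1-\frac1p$ in \eqref{TWO} cannot be increased.

Let $f\in\LM(\Om)$, $g:=|\nabla^mf|$ and $2<q<p$. Divide $\overline\Om$ into squares $Q_i=I_i\times[0,\ve]$, and define a function on $\R$ by
$$\phi:=\sum_i\ve^{-2/p}\|g\|_{L_p(Q_i)}\chi_{I_i}.$$
Then $\|\phi\|_{L_1}\le\|\phi\|_{L_p}=\ve^{-1/p}\|g\|_{L_p}$.

If $2r\le\ve$, the set $\Om\cap B(x,r)$ lies in a subsquare of $\overline\Om$ of side $2r$, so $r^{-m}\omega(x,r)\le CM_qg(x)$. If $2r>\ve$, we apply \eqref{MOR1} in each $Q_i$ that meets $B(x,r)$ and get
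$$r^{-m}\omega(x,r)\le\frac Cr\int_{x_1-3r}^{x_1+3r}\phi(t)\,dt .$$
Therefore $f^\sharp(x)\le C(M_qg(x)+M\phi(x_1))$ for $|x|\le3$, and $f^\sharp(x)\le C\|\phi\|_{L_1}/|x|$ for $|x|>3$. So $\|f^\sharp\|_{L_p}\le C\ve^{-1/p}\|g\|_{L_p}$, and Lemma \ref{CRIT} applies.

\sub{5.2. Snowflake slits.}
Fix $1\le d<2$. There is a quasiconformal homeomorphism $\Phi$ of $\C$ such that $|\Phi(a)-\Phi(a')|$ is comparable to $|a-a'|^{1/d}$ for real $a,a'$. Indeed, such an embedding of the line is given by a Koch curve \cite{A}, and it extends to the plane by \cite{T}. For $d=1$ take the identity.

In this subsection constants may depend on $\Phi$. We use the quasisymmetry of $\Phi$: if $|w-w_0|\le2|w'-w_0|$, then $|\Phi(w)-\Phi(w_0)|\le C|\Phi(w')-\Phi(w_0)|$.

For small $t>0$ put $\ve:=t^{1/d}$ and
$$R^\pm:=\{w\in(-1,1)^2:\ \re w<0\text{ or }\pm\im w>t\},\qquad\Om:=\Phi(R^+\cup R^-).$$
The domain $\Om$ is bounded and simply connected.

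The domains $\Phi(R^\pm)$ are uniform with constants independent of $t$, by Statement \ref{UNI}(c). So $d_{\alpha,\Om}(x,y)\le C|x-y|^\alpha$ within each of them, and $d_{\alpha,\Om}\le C$ throughout $\Om$. If $w\in R^+\sm R^-$ and $w'\in R^-\sm R^+$, put $a:=\re w$. Then $t\le|w-a|\le|w-w'|$, so
$$|\Phi(w)-\Phi(w')|\ge c|\Phi(w)-\Phi(a)|\ge c|\Phi(a+t)-\Phi(a)|\ge c\,\ve .$$
Consequently,
\begin{equation}\label{SN1}
s_\alpha(\Om)\le C\ve^{-\alpha}.
\end{equation}

Fix $\eta\in C_0^\infty(\C)$ equal to $0$ near $\Phi([-1,0])$ and to $1$ near $\Phi([\frac13,\frac23])$. Let $f:=\eta$ on the part of $\Om$ where $\im\Phi^{-1}>0$, and $f:=0$ on the rest. Then $f$ is smooth in $\Om$, and $\|f\|_{\LM(\Om)}\le C$.

For $a\in[\frac13,\frac23]$ we have $f=1$ near $\Phi(a+2it)$ and $f=0$ near $\Phi(a-2it)$. Both points lie in the disk $B_a:=B(\Phi(a),C\ve)$. By \eqref{MOR2}, every extension $F$ of $f$ satisfies
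$$\int_{B_a}|\nabla^mF|^p\ge c\,\ve^{2-mp}.$$
There are at least $c/t=c\,\ve^{-d}$ pairwise disjoint disks $B_a$. Hence
\begin{equation}\label{SN2}
e(\LM(\Om))\ge c\,\ve^{-m+\frac{2-d}p}.
\end{equation}

By \eqref{SN1} and \eqref{SN2}, a general bound $e(\LM(\Om))\le Cs_\alpha(\Om)^\kappa$ forces $\kappa\alpha\ge m-\frac{2-d}p$. Letting $d\to2$ gives $\kappa\ge m/\alpha$.

The straight slit, $d=1$, already excludes $\kappa=1$, because $\alpha<1-\frac1p$.\bx

\section{Arbitrary domains: the dependence on $m$}

\sub{6.1. Raising the order.}
We prove Theorem \ref{HIER}(i). Let $\Om\in\Ec^k_p(\R^n)$, $m:=k+1$ and $f\in\LM(\Om)$. Constants here may depend on $e(L^k_p(\Om))$.

Extend each $\partial_if$ to $v_i\in L^k_p(\R^n)$ with $\|v_i\|_{L^k_p(\R^n)}\le C\|f\|_{\LM(\Om)}$. Fix $q\in(n,p)$, and put $h:=M_q(\sum_i|\nabla^kv_i|)$. By Lemma \ref{CRIT}, it suffices to show that $f^\sharp\le Ch$. If $h$ vanishes at some point, then $f$ is a polynomial of degree at most $k$ and $f^\sharp=0$. So let $0<h(x)<\infty$.

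Let $y,z\in\Om\cap B(x,r)$ and $w:=f-T_yf$. Morrey's inequality of order $k$, applied to the $v_i$, gives for all $R\ge r$
\begin{equation}\label{DER}
|D^\beta w|\le CR^{m-|\beta|}h(x)\quad\text{on }\Om\cap B(x,R),\qquad1\le|\beta|\le k .
\end{equation}
It remains to estimate $t:=|w(z)|$. Define $R$ by $t=R^mh(x)$, and suppose that $R\ge2r$.

Fix $\Psi\in C_0^\infty(\R)$ with $\Psi=0$ near $0$ and $\Psi(\pm1)=1$. Take $\eta\in C_0^\infty(B(x,R))$ with $\eta=1$ on $B(x,R/2)$ and $|\nabla^j\eta|\le CR^{-j}$ for $j\le k$. Put
$$u:=\eta\,\Psi(w/t)\in C^k(\Om).$$
By \eqref{DER} and the chain rule, $|\nabla^ku|\le CR^{-k}$. So $u$ has an extension with $L^k_p$-seminorm at most $CR^{n/p-k}$. But $u=0$ near $y$ and $u(z)=1$. By \eqref{MOR2} with $k$ in place of $m$, we get $1\le C(r/R)^{k-n/p}$.

Thus $R\le Cr$ in all cases, that is, $|w(z)|\le Cr^mh(x)$. Together with \eqref{DER} this gives
$$\|T_zf-T_yf\|_{B(x,r)}=\|T_zw\|_{B(x,r)}\le Cr^mh(x),$$
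as required.\bx

\sub{6.2. Corridors, walls and doors.}
We turn to Theorem \ref{HIER}(ii). The example is built from corridors that are cut by walls. Each wall has several tiny doors, and each door is a smaller corridor. The doors transmit the values of a function so well that they determine a polynomial of degree $m-1$. For the space of order $m-1$ the same doors are too weak.

Put $k:=m-1$. Choose $q\in(2,p)$ with $mq>kp$, and then $\kappa$ with
\begin{equation}\label{KAP}
kp-2<\kappa<mq-2 .
\end{equation}
Choose finitely many points $(u_j,v_j)\in(\frac14,\frac12)\times(0,1)$, with distinct $v_j$, such that no nonzero polynomial of degree less than $m$ vanishes at all of them. A small perturbation of an $m\times m$ grid will do. Fix a piecewise linear function $\varphi:[0,1]\to[\frac14,\frac12]$ that equals $u_j$ near $v_j$ for each $j$. These choices depend only on $m$.

For a large integer $N$ put
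$$\sigma:=1/N,\qquad\tau:=\sigma^{1/\kappa},\qquad\mu:=\sigma\tau,\qquad\Lambda_0:=[0,1]\times(0,\sigma).$$
The {\it walls}
$$W_i:=\{\sigma(i+u,v):\ 0<v<1,\ \varphi(v)\le u\le\varphi(v)+\tau\},\qquad0\le i<N,$$
cut $\Lambda_0$ into {\it rooms} $A_0,\dots,A_N$, numbered from left to right. The rooms are polygons of size comparable to $\sigma$, with Lipschitz character depending only on $m$.

Let $z_{ij}:=\sigma(i+u_j,v_j)$ and $\Theta_{ij}(z):=z_{ij}+\mu z$. For large $N$ the rectangle $\Theta_{ij}(\Lambda_0)$ lies in $W_i$, with its left side on $\partial A_i$ and its right side on $\partial A_{i+1}$. Define inductively the {\it corridors}
$$\Lambda_{\nu+1}:=\bigcup_iA_i\ \cup\ \bigcup_{i,j}\Theta_{ij}(\Lambda_\nu).$$
The sets $\Theta_{ij}(\Lambda_\nu)$ are the {\it doors} of $\Lambda_{\nu+1}$.

Each $\Lambda_\nu$ is connected and relatively open in $\Lambda_0$. It contains the two {\it end pieces} $[0,\frac\sigma4)\times(0,\sigma)$ and $(1-\frac\sigma4,1]\times(0,\sigma)$.

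Put $B:=B(0,2)$ and $B_i:=B((i\sigma,0),4\sigma)$. For large $N$ we have $B_i\subset B$, and $B_i$ contains $A_i$, $A_{i+1}$ and all the disks $\Theta_{ij}(B)$. In the proofs of the next two lemmas, $C$ does not depend on $N$ or $\nu$.

\begin{lemma}\label{STIFF}
Let $S_\nu$ be the least constant such that
$$\|T_yf-T_zf\|_B\le S_\nu\|\nabla^mf\|_{L_q(\Lambda_\nu)}$$
for all $y,z\in\Lambda_\nu$ and all $f$ of class $L^m_q$ in the interior of $\Lambda_\nu$. If $N$ is large, then $\sup_\nu S_\nu<\infty$.
\end{lemma}

{\it Proof.} By Statement \ref{MOR}, $T_yf$ is defined up to the two ends of $\Lambda_\nu$, and $S_0<\infty$. Let $f$ be given on $\Lambda_{\nu+1}$, and let $g:=|\nabla^mf|$. Let $P_i$ be the Taylor polynomial of $f$ at some point of $A_i$, and let $Z_i$ be the union of $A_i$, $A_{i+1}$ and the doors between them.

By scaling, for $y,z$ in a door $\Theta_{ij}(\Lambda_\nu)$,
\begin{equation}\label{DOOR}
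\|T_yf-T_zf\|_{\Theta_{ij}(B)}\le S_\nu\,\mu^{m-\frac2q}\|g\|_{L_q(Z_i)}.
\end{equation}
Take $y$ and $z$ on the two ends of the door. Using \eqref{MOR1} in the two adjacent rooms, we obtain
$$|(P_i-P_{i+1})(z_{ij})|\le C\sigma^{m-\frac2q}\big(1+\tau^{m-\frac2q}S_\nu\big)\|g\|_{L_q(Z_i)}$$
for every $j$. By the choice of the points $(u_j,v_j)$, the same bound holds for $\|P_i-P_{i+1}\|_{B_i}$. Passing from $B_i$ to $B$ costs a factor $C\sigma^{1-m}$, by \eqref{POL}.

The sets $Z_i$ overlap at most twice, so $\sum_i\|g\|_{L_q(Z_i)}\le C\sigma^{\frac1q-1}\|g\|_{L_q}$. Therefore
$$\sum_i\|P_i-P_{i+1}\|_B\le C\sigma^{-\frac1q}\big(1+\tau^{m-\frac2q}S_\nu\big)\|g\|_{L_q}.$$

If $y$ lies in $A_i$, or in a door adjacent to $A_i$, then \eqref{MOR1}, \eqref{DOOR} and \eqref{POL} give
$$\|T_yf-P_i\|_B\le C\big(1+\mu^{1-\frac2q}S_\nu\big)\|g\|_{L_q}.$$
Since $\sigma=\tau^\kappa$, we conclude that
$$S_{\nu+1}\le C\sigma^{-\frac1q}+C\big(\tau^{\frac{mq-2-\kappa}q}+\mu^{1-\frac2q}\big)S_\nu .$$
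By \eqref{KAP}, the coefficient of $S_\nu$ is at most $\frac12$ when $N$ is large.\bx

\begin{lemma}\label{SOFT}
Let $E_\nu$ be the infimum of the constants $E$ with the following property. For each polynomial $P$ of degree less than $k$ there is a smooth function $f$ on $\Lambda_\nu$, equal to $0$ near the left end and to $P$ near the right end, with $\|\nabla^kf\|_{L_p(\Lambda_\nu)}\le E\|P\|_B$. If $N$ is large, then $E_\nu\to0$.
\end{lemma}

{\it Proof.} Fix $\eta\in C^\infty(\R)$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. The function $\eta(z_1)P(z)$ shows that $E_0<\infty$. Let $P_i$ be its Taylor polynomial of degree $k-1$ at $(i\sigma,0)$. Then
$$P_0=0,\qquad P_N=P,\qquad\|P_{i+1}-P_i\|_{B_i}\le C\sigma^k\|P\|_B .$$

Let $E>E_\nu$, and let $f_{ij}$ be a function on $\Lambda_\nu$ that corresponds to the polynomial $(P_{i+1}-P_i)\circ\Theta_{ij}$. Put
$$f:=P_i\ \text{ on }A_i,\qquad f:=P_i+f_{ij}\circ\Theta_{ij}^{-1}\ \text{ on }\Theta_{ij}(\Lambda_\nu).$$
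Then $f$ is smooth on $\Lambda_{\nu+1}$ and has the required values near the ends. Its derivatives of order $k$ vanish in the rooms. There are at most $CN$ doors, so
$$\|\nabla^kf\|^p_{L_p}\le CN\mu^{2-kp}\sigma^{kp}E^p\|P\|_B^p=C\tau^{\kappa+2-kp}E^p\|P\|_B^p .$$
By \eqref{KAP}, $E_{\nu+1}\le E_\nu/2$ when $N$ is large.\bx

\sub{6.3. The final step of the proof of Theorem \ref{HIER}.}
Fix $N$ for which both lemmas hold. Constants may now depend on $N$. Let $\Om$ be the interior of the set
$$\big([-1,0]\times[0,1]\big)\ \cup\ \bigcup_{\nu\ge1}\Lambda'_\nu,\qquad\Lambda'_\nu:=2^{-\nu}\big((0,1)+\Lambda_\nu\big).$$
Thus $\Om$ is a square with a sequence of shrinking corridors attached to its right side. The distance from $\Lambda'_\nu$ to the other attached corridors is at least $c\,2^{-\nu}$.

\smallskip
{\it The domain $\Om$ is not an $L^k_p$-extension domain.} Apply Lemma \ref{SOFT} with $P=1$, transfer the function to $\Lambda'_\nu$, and extend it by zero to $\Om$. Its $L^k_p$-seminorm is $o(2^{\nu(k-2/p)})$ as $\nu\to\infty$. It equals $0$ near one point and $1$ at another point at distance at most $2^{1-\nu}$. By \eqref{MOR2}, every extension has seminorm at least $c\,2^{\nu(k-2/p)}$. Hence $e(L^k_p(\Om))=\infty$.

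\smallskip
{\it The domain $\Om$ is an $\LM$-extension domain.} Let $f\in\LM(\Om)$ and $g:=|\nabla^mf|$. We claim that for all $y,z\in\Om$ and $r\ge|y-z|$,
\begin{equation}\label{LOC}
\|T_yf-T_zf\|_{B(y,r)}\le Cr^{m-\frac2q}\|g\|_{L_q(B(y,Cr))}.
\end{equation}
This gives $f^\sharp\le CM_qg$, and then Lemma \ref{CRIT} finishes the proof.

First let $y,z\in\Lambda'_\nu$. Among $\Lambda'_\nu$, its doors, their doors, and so on, take the smallest corridor $\Lambda$ that contains both points. Let $l$ be its length, and let $c_0>0$ be a small constant. There are three cases.
\begin{itemize}
\item If $|y-z|\ge c_0l$, then \eqref{LOC} follows from Lemma \ref{STIFF}, by scaling and \eqref{POL}.
\item If $\Lambda$ is a copy of $\Lambda_0$, then \eqref{LOC} follows from \eqref{MOR1}.
\item Otherwise $|y-z|<c_0l$, and the points do not lie in the same door of $\Lambda$. For small $c_0$, distinct rooms, and also distinct doors, are more than $c_0l$ apart. Moreover, a point of a door within $c_0l$ of a room lies in the end piece adjacent to that room. So $y$ and $z$ lie in a polygon formed by one room and one adjacent end piece. There are finitely many such polygons up to similarity, and \eqref{MOR1} gives \eqref{LOC}.
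\end{itemize}

In general, if $y$ lies in some $\Lambda'_\nu$ which does not contain $z$, put $y':=(0,y_2)$. Otherwise put $y':=y$. Define $z'$ in the same way. If $y,z$ do not lie in one $\Lambda'_\nu$, then $y',z'$ belong to $\Om$ and to the closed square, and
$$|y-y'|+|z-z'|\le C|y-z| .$$
We have proved \eqref{LOC} for the pairs $(y,y')$ and $(z,z')$, and \eqref{MOR1} gives it for $(y',z')$. Adding the three estimates proves \eqref{LOC}, and with it Theorem \ref{HIER}.\bx

\section{Further results and comments}

\sub{7.1. Self-improvement for $p\le2$.}
For $p>2$, it is shown in \cite{SZ} that the extension property of a bounded simply connected planar domain passes to slightly smaller exponents. For $p\le2$ and $m\ge2$ much more is true.

\begin{corollary}
Let $\Om\subset\R^2$ be a finitely connected $\LM$-extension domain for some $m\ge2$ and $1\le p\le2$. Then $\Om$ is an $L^k_q$-extension domain for all $k\in\N$ and $1\le q\le\infty$.
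\end{corollary}

{\it Proof.} By Theorem \ref{MAIN}, $\Om$ is uniform. Apply Statement \ref{UNI}(a) if $q<\infty$, and Theorem \ref{UP} if $q=\infty$.\bx

Maz'ya's example \cite{M} is a Jordan domain which is not a quasidisk and belongs to $\Ec^1_p(\R^2)$ for all $p<2$. By Theorem \ref{MAIN}, it does not belong to $\Ec^2_p(\R^2)$ for these $p$. So Theorem \ref{HIER}(i) fails for $p<n=2$.

\sub{7.2. What remains open.}
We have not solved Problem \ref{PROB} for infinitely connected planar domains or in dimensions $n\ge3$. Theorem \ref{MAIN} itself does not extend to infinite connectivity. For $2<p<\infty$, the domain of Section 6 is an $\LM$-extension domain which is not $\alpha$-subhyperbolic, by Theorem \ref{UP}. Indeed, Theorem \ref{HIER} shows that any criterion valid for all planar domains must depend on $m$.

\begin{thebibliography}{99}

\bibitem{A} P. Assouad, Plongements lipschitziens dans $\R^n$, Bull. Soc. Math. France 111 (1983), 429--448.

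\bibitem{BK} S. Buckley, P. Koskela, Criteria for imbeddings of Sobolev--Poincar\'e type, Internat. Math. Res. Notices 1996, no. 18, 881--901.

\bibitem{Chr} M. Christ, The extension problem for certain function spaces involving fractional orders of differentiability, Ark. Mat. 22 (1984), 63--81.

\bibitem{Chua} S.-K. Chua, Extension theorems on weighted Sobolev spaces, Indiana Univ. Math. J. 41 (1992), 1027--1076.

\bibitem{GIZ} M. Garc\'{\i}a-Bravo, T. Ikonen, Z. Zhu, Extensions and approximations of Banach-valued Sobolev functions, preprint.

\bibitem{GM} F. W. Gehring, O. Martio, Quasiextremal distance domains and extension of quasiconformal mappings, J. Analyse Math. 45 (1985), 181--206.

\bibitem{GLV} V. M. Gol'dshtein, T. G. Latfullin, S. K. Vodop'yanov, Criteria for extension of functions of the class $L^1_2$ from unbounded plane domains, Siberian Math. J. 20 (1979), 298--301.

\bibitem{GV} V. M. Gol'dshtein, S. K. Vodop'yanov, Prolongement de fonctions diff\'erentiables hors de domaines plans, C. R. Acad. Sci. Paris S\'er. I 293 (1981), 581--584.

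\bibitem{J} P. W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, Acta Math. 147 (1981), 71--88.

\bibitem{K} P. Koskela, Extensions and imbeddings, J. Funct. Anal. 159 (1998), 369--383.

\bibitem{KRZ} P. Koskela, T. Rajala, Y. R.-Y. Zhang, A geometric characterization of planar Sobolev extension domains, Sci. China Math. (2025); arXiv:1502.04139.

\bibitem{KRZ1} P. Koskela, T. Rajala, Y. R.-Y. Zhang, Planar $W^{1,1}$-extension domains, arXiv:2512.09167.

\bibitem{MS} O. Martio, J. Sarvas, Injectivity theorems in plane and space, Ann. Acad. Sci. Fenn. Ser. A I Math. 4 (1979), 383--401.

\bibitem{M} V. G. Maz'ya, Sobolev Spaces, Springer, Berlin, 1985.

\bibitem{S10} P. Shvartsman, On Sobolev extension domains in $\R^n$, J. Funct. Anal. 258 (2010), 2205--2245.

\bibitem{S17} P. Shvartsman, Whitney-type extension theorems for jets generated by Sobolev functions, Adv. Math. 313 (2017), 379--469.

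\bibitem{SZ} P. Shvartsman, N. Zobin, On planar Sobolev $L^m_p$-extension domains, Adv. Math. 287 (2016), 237--346. Statements and numbering are quoted from arXiv:1410.3100.

\bibitem{SSV} W. Smith, D. M. Stolyarov, A. Volberg, Uniform approximation of Bloch functions and the boundedness of the integration operator on $H^\infty$, Adv. Math. 314 (2017), 185--202.

\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton Univ. Press, 1970.

\bibitem{T} P. Tukia, Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 89--94.

\bibitem{W} H. Whitney, Functions differentiable on the boundaries of regions, Ann. of Math. 35 (1934), 482--485.

\bibitem{Z1} N. Zobin, Whitney's problem on extendability of functions and an intrinsic metric, Adv. Math. 133 (1998), 96--132.

\bibitem{Z2} N. Zobin, Extension of smooth functions from finitely connected planar domains, J. Geom. Anal. 9 (1999), 491--511.

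\end{thebibliography}
\end{document}
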